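\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ann}{\operatorname{ann}}
\newcommand{\la}{\operatorname{l}}
\newcommand{\ra}{\operatorname{r}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}

\begin{document}
\title{The cyclic decomposition problem for duo rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a ring whose one-sided ideals are all two-sided. We determine when every finitely generated $R$-module is a direct sum of cyclic modules, which solves a problem of Kaplansky (Problem 2.45 of the Dniester Notebook). The property holds for right modules if and only if $R$ is a finite product of maximal chain rings, almost maximal B\'ezout domains and right torch rings, and it suffices to test it on modules with two generators. The nilradical of a noncommutative torch ring can be supported at one maximal ideal on the left and at another one on the right. We use this to construct a ring of this kind over which all finitely generated right modules decompose, while some left module with two generators does not.
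\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a ring. One says that $R$ is a right FGC ring if each finitely generated right $R$-module is a direct sum of cyclic modules. The search for the commutative rings with this property goes back to I. Kaplansky \cite{K1}, \cite{K2}, who showed that almost maximal valuation domains are examples. R. S. Pierce proved in \cite{P} that a commutative regular FGC ring is a finite product of fields, and the local case was settled through the work of R. B. Warfield \cite{W} and D. T. Gill \cite{G}, among others. The complete answer was obtained in the 1970s by W. Brandal, T. Shores, P. V\'amos, R. Wiegand and S. Wiegand (see \cite{SW}, \cite{BW}, \cite{V} and the monograph \cite{B}): a commutative ring is FGC exactly when it is a finite product of maximal valuation rings, almost maximal B\'ezout domains and torch rings.

A ring is called duo, or invariant, if each of its one-sided ideals is two-sided. Problem 2.45 of the Dniester Notebook \cite{DN}, due to Kaplansky and reported by A. A. Tuganbaev, asks for a description of the duo FGC rings. M. Behboodi and G. Behboodi Eskandari treated finite products of Noetherian duo rings that are prime or local in \cite{BE1}, and arbitrary local duo rings in \cite{BE2}. A. Ghorbani and M. Naji Esfahani showed in \cite{GN} that the Noetherian duo FGC rings are the principal ideal ones. In all these cases the property is left-right symmetric. An obstacle in the general case is that the commutative proof depends on localization, whereas the complement of a maximal ideal in a duo ring need not be a denominator set.

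We solve the problem for arbitrary duo rings. Instead of localizing the ring, we diagonalize the submodules of $R^2$ whose coordinates are nilpotent. We first show that if all right modules with two generators decompose, then $R$ is a finite product of rings with prime nilradical. We then introduce the rings that appear in the answer. Maximal chain rings and almost maximal B\'ezout domains are defined as in the commutative case. For torch rings something new happens: the nilradical $N$ determines two maximal ideals of the domain $R/N$, one through its left and one through its right annihilators, and they can be different. Right modules decompose when the localization of $R/N$ at the first one is a maximal chain ring, and left modules when this holds at the second one. We prove that the three classes consist of right FGC rings, and we give an example in which only one of the two localizations is maximal. In the last section we prove the converse, which yields the main result, Theorem \ref{main}: a duo ring is right FGC if and only if it is a finite product of maximal chain rings, almost maximal B\'ezout domains and right torch rings. We deduce the description of the duo rings that are FGC on both sides, the failure of left-right symmetry, and the existence of invariant factors for all finitely generated modules. The proofs assume neither the commutative theorem nor the known duo cases.

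\section{Decomposition Problem}

All rings have an identity, and modules are right modules unless we say otherwise. The letter $R$ always stands for a duo ring, so $aR=Ra$ for all $a\in R$. We recall some elementary facts. Factor rings of $R$ are duo and idempotents of $R$ are central. Since $aRb=abR$, the factor by a prime ideal $P$ is a domain. It is an Ore domain on both sides, and we denote its skew field of fractions by $k(P)$. The factor by a maximal ideal is a skew field. The nilpotent elements form an ideal $N$, the nilradical, which is the intersection of the prime ideals and lies in the Jacobson radical $J$. As idempotents lift modulo nil ideals, so do finite product decompositions.

The annihilator $\ann(x)$ of an element $x$ of a module is an ideal, so it annihilates $xR$. For an element or an ideal $a$ of $R$ we write $\la(a)$ and $\ra(a)$ for its left and right annihilators. For an ideal $I$ we write $I^{(n)}=R^nI$ for the set of vectors with coordinates in $I$. A nonzero duo ring whose ideals are totally ordered will be called a \emph{chain ring}. We say that $R$ is \emph{$2$-FGC} if every right module with two generators is a direct sum of cyclic modules. This condition passes to factor rings.

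Suppose that
\begin{equation}\label{dec}
X=R^2/K=x_1R\oplus\dots\oplus x_mR,\qquad I_j=\ann(x_j)\neq R.
\end{equation}
For a prime ideal $P$, the space $x_jR\otimes_Rk(P)$ has dimension $1$ if $I_j\subseteq P$ and is zero otherwise. Hence $P$ contains exactly $\dim (X\otimes_Rk(P))$ of the ideals $I_j$. This number is $2$ when $K\subseteq P^{(2)}$.

\begin{lemma}\label{diag2}
Let $R$ be $2$-FGC and let $K$ be a submodule of $R^2$. Assume that $K\subseteq N^{(2)}$, or that $R$ is local and $K\subseteq J^{(2)}$. Then $K=y_1I_1\oplus y_2I_2$ for a basis $y_1,y_2$ of $R^2$ and ideals $I_1,I_2$. If $K$ is moreover nonzero and uniform, then $K=(p,q)I$, where $Rp+Rq=R$ and $I$ is the ideal generated by the coordinates of the elements of $K$.
\end{lemma}
\begin{proof}
We first show that $X=R^2/K$ is a direct sum of two cyclic modules. Take a decomposition (\ref{dec}). In the local case $J$ contains all the $I_j$, so $m=2$. If $K\subseteq N^{(2)}$, every prime ideal contains exactly two of the $I_j$. The ideals $I_i+I_j$, $i<j$, are then pairwise comaximal and their intersection is nil. Thus $R=\prod_{i<j}R_{ij}$, where the maximal ideals of $R_{ij}$ correspond to those of $R$ containing $I_i+I_j$. The component of $x_hR$ over $R_{ij}$ is zero for $h\neq i,j$. So each component of $X$ is a direct sum of two cyclic modules, and therefore so is $X$.

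Changing notation, write $X=x_1R\oplus x_2R$ and lift $x_1,x_2$ to $y_1,y_2\in R^2$. These generate $R^2$ by Nakayama's lemma. The resulting epimorphism $R^2\to R^2$ splits, and its kernel $C$ is finitely generated. Counting dimensions gives $C=CM$ for every maximal ideal $M$, so $C$ has no simple quotient and $C=0$. Thus $y_1,y_2$ is a basis, and $K=y_1\ann(x_1)\oplus y_2\ann(x_2)$.

If $K$ is uniform, one summand vanishes, so $K=(p,q)I$ with $(p,q)$ a member of a basis. Then $Rp+Rq=R$, and so $pI$ and $qI$ generate $I$.
\end{proof}

The next proof uses a module with two generators and one relation. Such modules were used to compare principal ideals by Warfield \cite{W}, and over noncommutative local rings in \cite[Proposition 3.3]{I} and \cite[Lemma 2.1]{BE1}. The conclusion is Stephenson's criterion for distributivity \cite{S}, and the corollary that follows lists standard consequences of it.

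\begin{proposition}\label{distr}
Let $R$ be $2$-FGC. For all $a,b\in R$ there is $e\in R$ with $ae\in bR$ and $b(1-e)\in aR$.
\end{proposition}
\begin{proof}
Otherwise some maximal ideal $M$ contains both $\{r\mid ar\in bR\}$ and $\{r\mid br\in aR\}$. Then $(r,r')\mapsto ar+br'$ induces an isomorphism
$$(R/M)^2\simeq (aR+bR)/(aM+bM).$$
After factoring out $aM+bM$ we may assume that $aR\simeq bR\simeq R/M$ and $aR\cap bR=0$. Now $ab=ba=0$, so $a,b\in M$ and $a^2=b^2=0$. The module $K=(a,b)R\subseteq N^{(2)}$ is simple. By Lemma \ref{diag2} it equals $(p,q)(aR\oplus bR)$ with $Rp+Rq=R$. It is therefore isomorphic to $aR\oplus bR$, a contradiction.
\end{proof}

\begin{corollary}\label{cons}
Let $R$ be a nonzero $2$-FGC ring.\\
(i) Two prime ideals of $R$ are comparable or comaximal.\\
(ii) If $R$ is local, then it is a chain ring.\\
(iii) If $N$ is prime, then $N\subseteq sR$ for all $s\notin N$.
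\end{corollary}
\begin{proof}
In each case take $e$ as in Proposition \ref{distr}. For (i), if $a\in P\setminus Q$ and $b\in Q\setminus P$, then $e\in Q$ and $1-e\in P$. For (ii), one of $e$ and $1-e$ is a unit. For (iii), take $a=s$ and $b\in N$. Then $se\in N$, so $e\in N$, and $1-e$ is a unit.
\end{proof}

We turn to the number of minimal primes. The strategy is the commutative one, due to Pierce \cite{P} and to Brandal and Wiegand \cite{BW}: three disjoint open subsets of the spectrum cannot have a common boundary point, whereas such triples exist in $\beta\NN\setminus\NN$ by a result of Hindman \cite{H}. We give direct arguments that avoid localizing $R$.

\begin{lemma}\label{three}
Let $R$ be reduced and $2$-FGC, and let $A_1,A_2,A_3$ be ideals with $A_iA_h=0$ for $i\neq h$. Then $\la(A_1)+\la(A_2)+\la(A_3)=R$.
\end{lemma}
\begin{proof}
Suppose that the sum lies in a maximal ideal $M$. Then each $A_i$ lies in $M$ as well. Put $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(1,1)$ and
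$$\lambda_1(p,q)=q,\qquad \lambda_2(p,q)=p,\qquad \lambda_3(p,q)=p-q.$$
Let $K=v_1A_1+v_2A_2+v_3A_3$ and take a decomposition (\ref{dec}). As $K\subseteq M^{(2)}$, we may assume $I_1,I_2\subseteq M$, so $x_1,x_2\notin XM$. Lift $x_1,x_2$ to $y_1,y_2\in R^2$. Let $s\notin M$ be the product, in any order, of those of the six elements $\lambda_i(y_j)$ that lie outside $M$.

Fix $i$. Since $sA_i\neq0$ and $R$ is reduced, there is a prime $P$ with $s\notin P$ and $A_i\nsubseteq P$. It contains $A_h$ for $h\neq i$, so $X\otimes_Rk(P)=k(P)^2/v_ik(P)$ has dimension $1$. Hence $x_j\otimes1=0$ for some $j\in\{1,2\}$, which means that $\lambda_i(y_j)\in P$. This element is not a factor of $s$, so it lies in $M$.

The same $j$ must occur for two values of $i$. Then $y_j\in M^{(2)}$ and $x_j\in XM$, a contradiction.
\end{proof}

\begin{proposition}\label{finite}
A $2$-FGC ring is a finite product of rings with prime nilradical.
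\end{proposition}
\begin{proof}
Distinct minimal primes are comaximal by Corollary \ref{cons}, so it suffices to show that there are finitely many. We may assume that $R$ is reduced.

Suppose first that $R$ contains no infinite direct sum of nonzero ideals. Then it has an essential ideal $U_1\oplus\dots\oplus U_m$ with each $U_i$ uniform, and $\bigcap_i\la(U_i)=0$. Each $\la(U_i)$ is prime: if $aU_i$ and $bU_i$ are nonzero, they have a nonzero element $z$ in common, and $0\neq z^2\in aU_ibU_i\subseteq abU_i$. So every minimal prime is one of the $\la(U_i)$.

It remains to rule out a sequence of nonzero elements $a_n$, $n\in\NN$, with $a_ma_n=0$ for $m\neq n$. Given one, choose primes $P_n$ with $a_n\notin P_n$. For an ultrafilter $u$ on $\NN$ consider the prime ideal
$$P_u=\{r\in R\mid \{n\mid r\in P_n\}\in u\}.$$
We use the same notation for other sequences of primes.

\emph{Step 1: a maximal ideal contains $P_u$ for at most two ultrafilters $u$.} Given distinct $u_1,u_2,u_3$, choose disjoint sets $E_i\in u_i$ and put $A_i=\sum_{n\in E_i}a_nR$. Then $\la(A_i)\subseteq P_{u_i}$, and Lemma \ref{three} applies.

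\emph{Step 2: there are primes $Q_n$, $n\in\NN$, such that $Q_w+Q_{w'}=R$ for all ultrafilters $w\neq w'$.} Partition $\NN$ into infinite sets $B_k$, $k\in\NN$. If for some $k$ we have $P_u+P_v=R$ for all distinct $u,v$ containing $B_k$, take the subsequence indexed by $B_k$. Otherwise, by Corollary \ref{cons}, for each $k$ there are distinct $u_k,v_k$ containing $B_k$ with $P_{v_k}\subseteq P_{u_k}$. Choose disjoint subsets $B_k'\in u_k$ and $B_k''\in v_k$ of $B_k$, and put $Q_k=P_{u_k}$. For an ultrafilter $w$ define ultrafilters
$$u(w)=\{E\mid\{k\mid E\in u_k\}\in w\},\qquad v(w)=\{E\mid\{k\mid E\in v_k\}\in w\}.$$
Then $Q_w=P_{u(w)}\supseteq P_{v(w)}$. Let $w\neq w'$ and $C\in w\setminus w'$. The disjoint sets $\bigcup_{k\in C}B_k'$, $\bigcup_{k\notin C}B_k'$ and $\bigcup_kB_k''$ belong to $u(w)$, $u(w')$ and $v(w)$ respectively. These three ultrafilters are therefore distinct, and $Q_w+Q_{w'}=R$ by Step 1.

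\emph{Step 3: for each $E\subseteq\NN$ there is $e_E\in R$ which is $1$ modulo $Q_n$ for $n\in E$ and $0$ modulo $Q_n$ for $n\notin E$.} Suppose that a maximal ideal $M$ contains $\bigcap_{n\in E}Q_n$. The sets $\{n\in E\mid s\notin Q_n\}$, for $s\notin M$, are nonempty and closed under finite intersections. An ultrafilter $w$ containing them satisfies $E\in w$ and $Q_w\subseteq M$. By Step 2 this cannot happen for both $E$ and its complement. So $\bigcap_{n\in E}Q_n$ and $\bigcap_{n\notin E}Q_n$ are comaximal, as required.

\emph{Step 4: the contradiction.} Identify $\NN$ with the tree $T$ of finite words in the letters $1,2,3$. Identify an infinite word $\gamma$ with the set of its finite initial segments. Two distinct such sets have finite intersection. Fix a nonprincipal ultrafilter on the set of positions, and say that $\gamma$ has colour $i$ if the set of positions where $\gamma$ has the letter $i$ belongs to this ultrafilter.

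Let $S$ be the factor of $R$ by the intersection of all $Q_w$ with $w$ nonprincipal. Let $A_i$ be the ideal of $S$ generated by the $e_\gamma$ with $\gamma$ of colour $i$. The ring $S$ is reduced and $A_iA_h=0$ for $i\neq h$. By Lemma \ref{three} there are $r_i\in R$ with $r_1+r_2+r_3=1$ and $r_iA_i=0$. The sets $T_i=\{t\in T\mid r_i\notin Q_t\}$ cover $T$. If $\gamma$ has colour $i$, then $\gamma\cap T_i$ is finite. Indeed, a nonprincipal $w$ containing this set would give $r_ie_\gamma\notin Q_w$.

There are an index $i$ and a word $t_0$ such that every finite extension of $t_0$ has an extension in $T_i$; otherwise three successive extensions would lead outside $T_1\cup T_2\cup T_3$. Starting with two copies of $t_0$, extend one of them to a longer word in $T_i$, and extend the other to the same length using only the letter $i$. Exchange the roles and repeat indefinitely. We obtain two infinite words, both meeting $T_i$ in an infinite set. At each position after $t_0$ at least one of them has the letter $i$, so one of them has colour $i$. This is the desired contradiction.
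\end{proof}

\section{Torch Rings}

A module is \emph{linearly compact} if every family of cosets of submodules with the finite intersection property has nonempty intersection. This property is preserved by submodules, quotients and extensions (see \cite[Section 3]{X}).

\begin{definition}
A chain ring is \emph{maximal} if it is linearly compact as a module over itself. A duo domain $D$ is an \emph{almost maximal B\'ezout domain} if its finitely generated ideals are principal and $D/I$ is a finite product of maximal chain rings for every nonzero proper ideal $I$.
\end{definition}

Both notions are left-right symmetric, since left and right ideals coincide.

\begin{lemma}\label{dom}
Let $D$ be an almost maximal B\'ezout domain with skew field of fractions $Q$.\\
(i) For each maximal ideal $M$, the set $D_M=\{as^{-1}\mid a\in D,\ s\in D\setminus M\}$ is a duo chain subring of $Q$, with maximal ideal $MD_M$.\\
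(ii) Finitely generated torsion-free $D$-modules are free.
\end{lemma}
\begin{proof}
(i) We may assume $M\neq0$. Since $sD=Ds$, the set $D\setminus M$ is an Ore set, and $D_M$ is a local subring of $Q$ with maximal ideal $MD_M$. Let $0\neq a\in D$, so that $aDa^{-1}=D$. The minimal ideal $aD/aM$ of $D/aM$ has right annihilator $M$ and left annihilator $aMa^{-1}$ in $D$. It lies in one of the local factors of $D/aM$, so these two maximal ideals coincide. Hence $D_M$ is stable under all inner automorphisms of $Q$, and it is duo. Finally, if $aD+bD=dD\neq0$, write $a=da'$ and $b=db'$. Then $a'D+b'D=D$, so one of $a',b'$ is a unit of $D_M$. Thus $aD_M$ and $bD_M$ are comparable.

(ii) Such a module embeds in some $Q^n$. Left multiplication by a common left denominator of the generators embeds it in $D^n$. Finitely generated submodules of $D^n$ are free by induction on $n$, because their projections on a coordinate are principal ideals.
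\end{proof}

\begin{definition}
A duo ring $R$ is a \emph{pretorch ring} if the following conditions hold:\\
(i) its nilradical $N$ is nonzero and uniserial, and $N^2=0$;\\
(ii) $D=R/N$ is an almost maximal B\'ezout domain which is not local;\\
(iii) $N\subseteq sR$ for all $s\notin N$.
\end{definition}

This notion is again symmetric. In a pretorch ring $N$ is a $D$-bimodule, and $sN=N=Ns$ for $0\neq s\in D$. For $0\neq x\in N$ we regard $\la(x)$ and $\ra(x)$ as ideals of $D$. As $Dx=xD$ is uniserial, $D/\la(x)$ and $D/\ra(x)$ are chain rings. In particular $\la(x)$ and $\ra(x)$ are nonzero, so these chain rings are maximal. If $x\in x'D$, then $\la(x')\subseteq\la(x)$. The ideals $\la(x)$ therefore form a chain, and the unique maximal ideal containing $\la(x)$ does not depend on $x$. We denote it by $M_l$ and call it the \emph{left support} of $N$. The \emph{right support} $M_r$ is defined in the same way from the ideals $\ra(x)$.

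Elements outside $M_l$ act bijectively on the left on each $Dx$. So $N$ is a $(D_{M_l},D)$-bimodule, and
\begin{equation}\label{cyc}
D_{M_l}\,x=Dx=xD\qquad\text{for all }x\in N.
\end{equation}

\begin{definition}
A pretorch ring is a \emph{right torch ring} if the chain ring $D_{M_l}$ is maximal, and a \emph{left torch ring} if $D_{M_r}$ is maximal.
\end{definition}

Note the change of sides. In the commutative case $M_l=M_r$, and we recover the torch rings of \cite{V} and \cite{B}.

\begin{proposition}\label{diagn}
Let $R$ be a maximal chain ring and $U=R$, or let $R$ be a right torch ring and $U=N$. Then every submodule $K$ of $U^{(n)}$ has the form $y_1I_1\oplus\dots\oplus y_nI_n$, where $y_1,\dots,y_n$ is a basis of $R^n$ and the $I_j\subseteq U$ are ideals.
\end{proposition}
\begin{proof}
Put $V=R$ in the first case and $V=D_{M_l}$ in the second. Then $V$ is a maximal chain ring; let $\mathfrak m$ be its maximal ideal. Assume $K\neq0$, and let $I\subseteq U$ be the ideal generated by the coordinates of the elements of $K$. For $0\neq x\in I$ put
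$$L_x=\{y\in V^n\mid yx\in K\}.$$
This is a right $V$-submodule, because $Vx=xR$. If $x\in x'R$, then $L_{x'}\subseteq L_x$, so the $L_x$ form a chain.

No $L_x$ lies in $\mathfrak m^{(n)}$. Indeed, as $U$ is uniserial, some $k\in K$ has a coordinate $z$ such that $zR=Rz$ contains $x$ and all the coordinates of $k$. Then $k=yz$ for a vector $y\in R^n$ with a coordinate equal to $1$, and $yx\in kR\subseteq K$.

The images of the $L_x$ in $(V/\mathfrak m)^n$ thus form a chain of nonzero subspaces, and they have a nonzero vector $y_0+\mathfrak m^{(n)}$ in common. The coset $y_0+\mathfrak m^{(n)}$ and the submodules $L_x$ have the finite intersection property. Since $V^n$ is linearly compact, there is $y\in\bigcap_xL_x$ with a coordinate that is a unit of $V$.

In the first case $y$ belongs to a basis of $R^n$. In the second, choose $s\notin M_l$ with $ys\in D^n$. The coordinates of $ys$ generate an ideal $Dd$ with $d\notin M_l$. Replace $y$ by $ysd^{-1}$, which is still in $\bigcap_xL_x$. Now $y\in D^n$ and some homomorphism $D^n\to D$ takes $y$ to $1$. Its kernel is free by Lemma \ref{dom}, so $y$ belongs to a basis of $D^n$. We lift this basis to a basis of $R^n$.

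In both cases $R^n=yR\oplus F$, with $F$ free of rank $n-1$ and $yI\subseteq K\subseteq yI\oplus FI$. Hence $K=yI\oplus(K\cap F)$ with $K\cap F\subseteq FU$, and induction on $n$ completes the proof.
\end{proof}

\begin{lemma}\label{inj}
Let $R$ be a pretorch ring and $I\subsetneq N$ an ideal. Then $E=N/I$ is an injective right $D$-module.
\end{lemma}
\begin{proof}
We use Baer's criterion. Let $H$ be a nonzero ideal of $D$ and $\psi:H\to E$ a homomorphism. For $0\neq a\in H$ put $Z_a=\{z\in E\mid za=\psi(a)\}$. Since $Ea=E$, this is a coset of the proper submodule $\{z\mid za=0\}$. A proper submodule of the uniserial module $E$ lies in a cyclic one. The latter is a quotient of some $D/\ra(x)$ with $0\neq x\in N$, so it is linearly compact. If $a_1D+\dots+a_mD=aD$, then $Z_a\subseteq Z_{a_1}\cap\dots\cap Z_{a_m}$. So the $Z_a$ have the finite intersection property. Working inside one of them, we find an element $z$ common to all, and $d\mapsto zd$ extends $\psi$.
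\end{proof}

For chain rings the following result is contained in \cite{BE2}.

\begin{theorem}\label{suff}
Maximal chain rings, almost maximal B\'ezout domains and right torch rings are right FGC rings.
\end{theorem}
\begin{proof}
The first case is immediate from Proposition \ref{diagn}. Over an almost maximal B\'ezout domain, Lemma \ref{dom} shows that a finitely generated module is the direct sum of a free module and of its torsion submodule. The latter is finitely generated, so its annihilator is nonzero. It is then a module over a finite product of maximal chain rings, and it decomposes.

Let $R$ be a right torch ring and $X=R^n/K$. Let $\overline K$ be the image of $K$ in $D^n$, and let $\overline F_1/\overline K$ be the torsion submodule of $D^n/\overline K$. By Lemma \ref{dom} we have $D^n=\overline F_1\oplus\overline F_2$ with both summands free, and $\overline F_1s\subseteq\overline K$ for some $s\in R\setminus N$. Lifting bases, we get $R^n=F_1\oplus F_2$ with $K\subseteq F_1\oplus F_2N$. Also
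$$F_1N=F_1sN\subseteq(K+N^{(n)})N\subseteq K.$$
Therefore $K\cap N^{(n)}=F_1N\oplus K_2$, where $K_2=K\cap F_2N$. The projection on $F_2$ thus induces a $D$-linear map
$$\psi:\overline K\to F_2N/K_2.$$

By Proposition \ref{diagn}, the module $F_2/K_2$ is a direct sum of cyclic modules, and $F_2N/K_2$ is a finite direct sum of quotients of $N$. By Lemma \ref{inj}, $\psi$ extends to $\overline F_1$. As $F_1$ is free, the extension lifts to a homomorphism $h:F_1\to F_2N$. Then $k_2-h(k_1)\in K_2$ for all $(k_1,k_2)\in K$. The automorphism $(f_1,f_2)\mapsto(f_1,f_2-h(f_1))$ of $R^n$ therefore takes $K$ onto $K_1\oplus K_2$, where $K_1$ is the projection of $K$ on $F_1$. So $X\simeq F_1/K_1\oplus F_2/K_2$. Since $K_1\supseteq F_1N$, the first summand is a finitely generated $D$-module, and it decomposes by the previous case.
\end{proof}

We now construct a pretorch ring whose two supports behave differently. It is a twisted form of the usual commutative examples, which are trivial extensions of a domain by a divisible uniserial module (see \cite{SW}, \cite{B}). Let $F=\CC((t^{\QQ}))$ be the field of Hahn series with complex coefficients and rational exponents, and let $V$ be its valuation ring. It is classical that $F$ is algebraically closed and that $V$ is a maximal valuation ring of rank one (see \cite{Mac}, \cite[Chapter II]{FS}). The cardinality of $F$ is $\mathfrak c=2^{\aleph_0}$.

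There are $\mathfrak c$ balls $a+t^nV$, with $a\in F$ and $n\in\NN$, and each has cardinality $\mathfrak c$. Enumerate them by the ordinals $\xi<\mathfrak c$. Recursively choose in the $\xi$-th ball an element $z_\xi$ transcendental over $\QQ(t,z_\eta:\eta<\xi)$. The algebraic closure $F'$ of $\QQ(z_\xi:\xi<\mathfrak c)$ in $F$ is dense in $F$ and does not contain $t$. Both $F$ and $F'$ are algebraically closed of transcendence degree $\mathfrak c$ over $\QQ$. So there is an isomorphism $\sigma:F\to F'$ taking $t$ to one of the $z_\xi$ outside $V$. Put
$$V'=\sigma^{-1}(V\cap F'),\qquad D=V\cap V',\qquad N=F/V,$$
and let $R_\sigma=D\oplus N$ with the multiplication
$$(d,x)(d',x')=(dd',\,dx'+\sigma(d')x).$$

\begin{proposition}\label{ex}
The ring $R_\sigma$ is a right torch ring and is not a left torch ring.
\end{proposition}
\begin{proof}
The rank one valuation rings $V$ and $V'$ of $F$ are distinct, since $t\notin V'$, and hence incomparable. By \cite[Theorem 12.2]{Mat}, $D$ has exactly two maximal ideals $M$ and $M'$, with $D_M=V$ and $D_{M'}=V'$. It is a semilocal Pr\"ufer domain, hence B\'ezout. It has dimension one, so $D/I\simeq V/IV\times V'/IV'$ for each nonzero ideal $I$. By the density of $F'$, the map $\sigma$ induces an isomorphism $V'/I'\simeq V/\sigma(I')V$ for each nonzero ideal $I'$ of $V'$. It follows that $D$ is an almost maximal B\'ezout domain, and that
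$$D+H=V=\sigma(D)+H$$
for every nonzero ideal $H$ of $V$.

Every $x\in N$ has nonzero annihilator in $V$, so $Dx=Vx=\sigma(D)x$. Thus $(0,x)$ generates $Vx$ both as a left and as a right ideal. If $d\neq0$, then $(d,x)$ generates $dD\oplus N$ on both sides, because $N$ is divisible. So $R_\sigma$ is duo. As $N$ is a uniserial $V$-module, $R_\sigma$ is a pretorch ring. Its supports are $M_l=M$ and $M_r=M'$.

The ring $D_{M_l}=V$ is maximal. The ring $D_{M_r}=V'\simeq V\cap F'$ is not: the sets $F'\cap(t+t^nV)$, $n\geq1$, form a descending chain of cosets of ideals of $V\cap F'$, and their intersection is empty.
\end{proof}

\section{The prime nilradical case}

In this section $R$ denotes a $2$-FGC ring until Theorem \ref{main}. By Proposition \ref{finite}, it remains to describe $R$ when $N$ is prime. The main step is the following one.

\begin{proposition}\label{unis}
If $N$ is prime, then $N$ is uniserial.
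\end{proposition}
\begin{proof}
Suppose that $aR$ and $bR$ are incomparable, with $a,b\in N$. Factor out $aR\cap bR$, then a maximal submodule of each of $aR$ and $bR$, and then an ideal maximal among those meeting $aR\oplus bR$ trivially. The total kernel does not contain $a$, so it lies in $N$ by Corollary \ref{cons}, and the nilradical stays prime. We may thus assume that $aR$ and $bR$ are distinct minimal ideals whose sum is essential.

By Proposition \ref{distr} there is $e$ with $ae=0$ and $be=b$. Annihilators are ideals, so $(ar+br')e=br'$ for all $r,r'$. Hence every nonzero ideal contains $a$ or $b$. Also $b=(a+b)e=c(a+b)$ for some $c\in R$, which gives $ca=0$ and $cb=b$. The ideals $M_1=\la(a)$ and $M_2=\la(b)$ are maximal, and $c\in M_1\setminus M_2$.

Let $A$ be maximal among the ideals containing $a$ but not $b$, and let $B$ be maximal among those containing $b$ but not $a$. Then $A$ and $B$ are uniform, $A\cap B=0$, and $A,B\subseteq N$ by Corollary \ref{cons}. We claim that
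\begin{equation}\label{both}
\la(A)+\la(B)\subseteq M_1\cap M_2.
\end{equation}
Clearly $\la(A)\subseteq M_1$. Let $s\notin M_2$. Then $s\notin N$, so $a=sx$ for some $x$. If $x\notin A$, then $b\in A+xR$ and so $sb\in A$. This is impossible, because $sb$ is a nonzero element of $bR$. So $x\in A$ and $s\notin\la(A)$. Thus $\la(A)\subseteq M_2$, and the argument for $B$ is the same.

Apply Lemma \ref{diag2} to $K=(1,0)A+(1,c)B$, and write $K=y_1I_1\oplus y_2I_2$. Intersecting with $A^{(2)}=y_1A\oplus y_2A$, we get
$$(1,0)A=y_1(I_1\cap A)\oplus y_2(I_2\cap A).$$
The left side is uniform, so it equals $y_i(I_i\cap A)$ for one index $i$. Comparing first coordinates gives $A\subseteq I_i$. Thus $(1,0)A=y_iA$, and likewise $(1,c)B=y_jB$ for some $j$. Write $y_i=(p,q)$ and $y_j=(p',q')$. Then $qA=0$ and $(q'-cp')B=0$, so $q$ and $q'-cp'$ lie in $M_1\cap M_2$ by (\ref{both}).

In particular $q,q'\in M_1$. The second coordinates of $y_1$ and $y_2$ cannot both lie in $M_1$, so $i=j$. But then $cp\in M_2$, whence $p\in M_2$. So the basis vector $y_i$ lies in $M_2^{(2)}$, a contradiction.
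\end{proof}

\begin{corollary}\label{sq}
If $N$ is prime and $R$ is not local, then $N^2=0$.
\end{corollary}
\begin{proof}
For $0\neq x\in N$ the module $R/\ra(x)\simeq xR$ is uniserial, so $\ra(x)$ lies in only one maximal ideal. Hence $\ra(x)\nsubseteq N$, and $N\subseteq\ra(x)$ by Corollary \ref{cons}.
\end{proof}

The next lemma is the source of all the linear compactness conditions. It also shows why right modules lead to congruences modulo \emph{left} annihilators.

\begin{lemma}\label{cong}
Let $U$ be a uniserial ideal. Assume that $U\subseteq N$, or that $R$ is local and $U\subseteq J$. Let $(x_\alpha)$ be a nonempty family of nonzero elements of $U$, and let $M$ be a maximal ideal containing all the $\la(x_\alpha)$. If $u_\alpha\in R$ are such that the cosets $u_\alpha+\la(x_\alpha)$ meet pairwise, then there are $p\notin M$ and $q\in R$ with $q-u_\alpha p\in\la(x_\alpha)$ for all $\alpha$.
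\end{lemma}
\begin{proof}
If $x_\alpha\in x_\beta R$, then $\la(x_\beta)\subseteq\la(x_\alpha)$, and so $u_\alpha x_\alpha=u_\beta x_\alpha$. The modules $(1,u_\alpha)x_\alpha R$ therefore form a chain. The first projection maps their union $K$ isomorphically onto the uniserial ideal $I=\bigcup_\alpha x_\alpha R$, and $K\subseteq I^{(2)}$. By Lemma \ref{diag2}, $K=(p,q)I$ with $Rp+Rq=R$. Now $(px_\alpha,qx_\alpha)\in K$ and $px_\alpha\in x_\alpha R$, so $qx_\alpha=u_\alpha px_\alpha$. If $p$ were in $M$, this would give $q\in M$ as well, which is impossible.
\end{proof}

The following consequence is known from \cite{G} in the commutative case and from \cite{BE2} for local duo rings. We include the short proof.

\begin{proposition}\label{max}
If $R$ is a chain ring and is not a domain, then it is maximal.
\end{proposition}
\begin{proof}
We first show that $R/I$ is linearly compact for each ideal $I\neq0$. Let $u_\alpha+I_\alpha$ be cosets with the finite intersection property, where $I\subseteq I_\alpha$. If one of the $I_\alpha$ is the smallest, its coset lies in all the others. Otherwise, for each $\alpha$ choose $\alpha'$ with $I_{\alpha'}\subsetneq I_\alpha$, and choose $t_\alpha\in I_\alpha\setminus I_{\alpha'}$.

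Take $0\neq z\in I$. Factoring out $zJ$, we may assume that $zR$ is a minimal ideal, so $Jz=0$. As $t_\alpha\notin zR$, we have $z=t_\alpha x_\alpha$ with $0\neq x_\alpha\in J$. From $I_{\alpha'}\subseteq Jt_\alpha$ and $t_\alpha\notin\la(x_\alpha)$ we get
$$I_{\alpha'}\subseteq\la(x_\alpha)\subseteq I_\alpha.$$
Lemma \ref{cong}, applied to the cosets $u_{\alpha'}+\la(x_\alpha)$, gives a unit $p$ and an element $q$ with $qp^{-1}\in u_{\alpha'}+I_\alpha=u_\alpha+I_\alpha$ for all $\alpha$.

Now choose $x\neq0$ with $\ra(x)\neq0$. Both $R/xR$ and $xR\simeq R/\ra(x)$ are linearly compact, and hence so is $R$.
\end{proof}

\begin{proposition}\label{amb}
If $R$ is a domain, then it is an almost maximal B\'ezout domain.
\end{proposition}
\begin{proof}
A nonzero ideal with two generators is uniform and is a direct sum of cyclic modules, so it is principal. Hence all finitely generated ideals are principal.

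Let $I$ be a nonzero proper ideal and $0\neq x\in I$. By Proposition \ref{finite}, $R/x^3R$ is a finite product of rings with prime nilradical. Let $S$ be one of them, and let $e\in R$ represent its identity. If $x^2e\in x^3R$, then $e\in xR$ and $e^3\in x^3R$, contrary to $S\neq0$. So the image of $x$ in $S$ is nilpotent and has nonzero square. By Corollary \ref{sq}, $S$ is local. By Corollary \ref{cons} and Proposition \ref{max}, it is a maximal chain ring. Thus $R/x^3R$ is a finite product of maximal chain rings, and so is its factor ring $R/I$.
\end{proof}

\begin{theorem}\label{nec}
If $N$ is prime, then $R$ is a maximal chain ring, an almost maximal B\'ezout domain or a right torch ring.
\end{theorem}
\begin{proof}
If $N=0$, use Proposition \ref{amb}. If $N\neq0$ and $R$ is local, use Corollary \ref{cons} and Proposition \ref{max}. In the remaining case $R$ is a pretorch ring, by Proposition \ref{unis}, Corollaries \ref{cons} and \ref{sq}, and Proposition \ref{amb} applied to $D=R/N$. We have to show that $V=D_{M_l}$ is maximal.

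For $0\neq x\in N$ let $H_x=\{v\in V\mid vx=0\}$. This is a nonzero ideal of the chain ring $V$, and $H_x\cap D=\la(x)$. By (\ref{cyc}) we have $V/H_x\simeq D/\la(x)$, which is linearly compact. Also $\bigcap_xH_x=0$, since $sN=N$ for $0\neq s\in D$. Any family of cosets $v_x+H_x$ that meet pairwise has a common element. Indeed, we can choose the $v_x$ in $D$, and Lemma \ref{cong} provides the element $qp^{-1}\in V$.

Now let $u_\alpha+I_\alpha$ be cosets of ideals of $V$ with the finite intersection property. We may assume that all the $I_\alpha$ are nonzero. If $\bigcap_\alpha I_\alpha\neq0$, this intersection contains some $H_x$, and the linear compactness of $V/H_x$ gives a common element. If $\bigcap_\alpha I_\alpha=0$, each $H_x$ contains some $I_{\alpha(x)}$. The cosets $u_{\alpha(x)}+H_x$ meet pairwise, so they have a common element $u$. Given $\beta$, choose $x$ with $H_x\subseteq I_\beta$. Then $u\in u_{\alpha(x)}+I_\beta=u_\beta+I_\beta$, and the proof is complete.
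\end{proof}

Putting the three sections together, we arrive at the solution of Kaplansky's problem.

\begin{theorem}\label{main}
The following assertions are equivalent for a duo ring $R$:\\
(i) Every finitely generated right $R$-module is a direct sum of cyclic modules.\\
(ii) Every right $R$-module with two generators is a direct sum of cyclic modules.\\
(iii) $R$ is a finite product of maximal chain rings, almost maximal B\'ezout domains and right torch rings.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). Proposition \ref{finite} and Theorem \ref{nec} show that (ii) implies (iii). Finite products of right FGC rings are right FGC, so (iii) implies (i) by Theorem \ref{suff}.
\end{proof}

\begin{corollary}
(i) A duo ring is FGC on both sides if and only if it is a finite product of maximal chain rings, almost maximal B\'ezout domains and rings that are both left and right torch rings.\\
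(ii) For duo rings that are reduced or semiperfect, the FGC property is left-right symmetric.\\
(iii) The duo ring $R_\sigma$ is right FGC, but some left $R_\sigma$-module with two generators is not a direct sum of cyclic modules.
\end{corollary}
\begin{proof}
The rings of the three types are indecomposable, so the factors in Theorem \ref{main} are uniquely determined. A pretorch ring is neither local nor reduced, and an indecomposable semiperfect duo ring is local. The assertions now follow from Theorem \ref{main}, applied to the ring and to its opposite, together with Proposition \ref{ex}.
\end{proof}

Finally, the decompositions can be put in a canonical form. The uniqueness part goes back to Kaplansky \cite{K1}.

\begin{corollary}
Let $R$ be a duo right FGC ring and $X$ a finitely generated module. Then $X\simeq R/I_1\oplus\dots\oplus R/I_n$ for a unique chain of proper ideals $I_1\subseteq\dots\subseteq I_n$.
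\end{corollary}
\begin{proof}
Existence is clear over a maximal chain ring. It passes to finite products, since chains can be brought to the same length by appending the unit ideal. Let $R$ be an almost maximal B\'ezout domain or a right torch ring, and write $X$ as a direct sum of modules $R/I$. The ideals $I\subseteq N$ that occur form a chain, and all the others contain $N$ properly. The sum of the summands of the second kind is a module over a proper factor ring of $R/N$, which is a finite product of maximal chain rings. It can therefore be rewritten using a chain of ideals containing $N$, and existence follows.

For uniqueness, let $r\in R$ and let $m$ be the number of indices $i$ with $r\notin I_i$. Then $Xr\simeq\bigoplus_{i\leq m}(rR+I_i)/I_i$. If $m>0$, each summand maps onto the last one, so $Xr$ maps onto $(R/M)^m$ for some maximal ideal $M$. Thus the least number of generators of $Xr$ is $m$. Consequently $I_j$ is the set of all $r$ such that $Xr$ can be generated by fewer than $j$ elements.
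\end{proof}

\end{document}
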